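\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gs}{\mathsf{G}}
\newcommand{\bs}{\mathsf{b}}
\newcommand{\ms}{\mathsf{m}}
\newcommand{\eye}{\mathsf{Eye}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\wick}[1]{{:}#1{:}}

\title{The domain of analyticity of Brownian multiplicative chaos}
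\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\M_a$, $a\in(0,2)$, be the multiplicative chaos of planar Brownian motion, or of a Brownian loop soup of any intensity. We prove that $a\mapsto\M_a$ is almost surely analytic and we find its maximal domain of analyticity. In the variable $\gamma=\sqrt{2a}$, this is the eye-shaped domain of complex Gaussian multiplicative chaos: the chaos extends to the whole domain and, almost surely, every boundary point is singular. In particular the chaos has a power expansion about every $\gamma\in(-2,2)$, with radius of convergence exactly $\sqrt2-|\gamma|/\sqrt2$. This answers a question of Jego.

The extension comes from an identity, valid on every finite network, which recovers the chaos of local times by differentiating a conditional expectation of Gaussian multiplicative chaos.
\end{abstract}

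\section{Introduction}

Brownian multiplicative chaos is the natural measure on the thick points of planar Brownian motion. It is formally given by
\[
e^{\gamma\sqrt{2\ell_x}}\,\d x,
\]
where $\ell$ is the local time and $a=\gamma^2/2\in(0,2)$ is the thickness. It was built in \cite{BBK} for $a<1/2$, in \cite{AHS,Jeg20a} for all $a<2$, and in \cite{ABJL} for the Brownian loop soup. These constructions rely on positivity and deal with one value of $a$ at a time. Gaussian multiplicative chaos (GMC), on the other hand, is known to be a holomorphic function of $\gamma$ in an explicit complex domain.

In this article we develop the complex theory in the Brownian case and show that the domain we obtain cannot be enlarged. The results are stated in Section~\ref{SS:main}. Section~\ref{SS:context} discusses earlier work and Section~\ref{SS:strategy} outlines the proofs.

\subsection{Main results}\label{SS:main}

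Let $D\subset\C$ be a bounded simply connected domain with piecewise analytic boundary. Let $G(x,y)\sim-\log|x-y|$ be its Green function and $\CR(x)$ its conformal radius seen from $x$. We index the models by $\theta\ge0$.
\begin{itemize}
\item If $\theta>0$, $\omega$ is a Brownian loop soup in $D$ with intensity $\theta$ (the critical value being $1/2$), and $\ms(x)=1$.
\item If $\theta=0$, $\omega$ is a Brownian motion run from $o\in D$ until it leaves $D$, and $\ms(x)=G(o,x)$.
\end{itemize}
For $a\in(0,2)$, $\M_a$ is the multiplicative chaos of $\omega$, normalised by $\E[\M_a(\d x)]=\CR(x)^a\ms(x)\d x$.

\medskip\noindent\textbf{Bessel renormalisation.}
Let $\omega_N$ be the corresponding random walk or random walk loop soup on $D_N\subset N^{-1}\Z^2$, and let $(\ell_x)_{x\in D_N}$ be its local times; see Section~\ref{S:setup}. With $(\theta)_k=\theta(\theta+1)\cdots(\theta+k-1)$, define
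\begin{equation}\label{E:Phi}
\Phi_\theta(a,\ell)=\sum_{k\ge0}\frac{(a\ell)^k}{k!\,(\theta)_k}\quad(\theta>0),\qquad
\Phi_0(a,\ell)=\sum_{k\ge0}\frac{a^k\ell^{k+1}}{k!\,(k+1)!}.
\end{equation}
These Bessel functions are entire in $a$ and play the role of $e^{\gamma\sqrt{2\ell}}$. With $c_0=2\sqrt2e^{\gamma_{\rm EM}}$, where $\gamma_{\rm EM}$ is Euler's constant, set
\[
\M^N_a(f)=N^{-2}(c_0N)^{-a}\sum_{x\in D_N}f(x)\Phi_\theta(a,\ell_x),\qquad a\in\C.
\]
We always write $\gamma=\alpha+i\beta$. The subcritical domain of planar GMC and its image in the variable $a$ are
\begin{align*}
\eye&=\{|\gamma|<\sqrt2\}\cup\{1<|\alpha|<2,\ |\beta|<2-|\alpha|\},\\
\Tc&=\{\gamma^2/2:\gamma\in\eye\}=\{|a|<1\}\cup\{0\le\mathrm{Re}\,a<2,\ |\mathrm{Im}\,a|<1-(\mathrm{Re}\,a)^2/4\}.
\end{align*}

\begin{theorem}[Analytic continuation]\label{T:main}
Let $\theta\ge0$ and let $f$ be bounded, measurable and compactly supported in $D$. The process $(\M_a(f))_{a\in(0,2)}$ has a modification which extends to a holomorphic function on $\Tc$, still denoted by $\M_a(f)$. If $f$ is continuous, then in any coupling for which $\omega_N\to\omega$ in probability, and for every compact set $\Delta\subset\Tc$,
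\begin{equation}\label{E:main}
\lim_{N\to\infty}\E\Big[\sup_{a\in\Delta}|\M^N_a(f)-\M_a(f)|\Big]=0.
\end{equation}
\end{theorem}

\begin{theorem}[Natural boundary]\label{T:boundary}
Let $\theta\ge0$ and let $f$ be real, continuous and compactly supported in $D$. Almost surely on the event that $\omega$ visits $\{f\ne0\}$, the function $a\mapsto\M_a(f)$ has no analytic continuation across any point of $\partial\Tc$. The same holds for $\gamma\mapsto\M_{\gamma^2/2}(f)$ and $\partial\eye$.
\end{theorem}

For $\theta>0$ and $f\not\equiv0$, the event in this statement has probability one.

Theorem~\ref{T:main} rests on a comparison which involves no geometry. By a \emph{network} we mean a transient continuous-time Markov chain with symmetric generator on a finite set $\mathbb V$. Let $\Gs$ be its Green function, $g_x=\Gs(x,x)$, and $\phi$ the centred Gaussian field with covariance $\Gs$. Let $\ell$ be the occupation field of the loop soup with intensity $\theta$ if $\theta>0$, and of the chain started at $o\in\mathbb V$ if $\theta=0$. For $f:\mathbb V\to\C$, put
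\[
\Wc_a(f)=\sum_xf(x)e^{-ag_x}\Phi_\theta(a,\ell_x),\qquad
\Gc_\gamma(f)=\sum_xf(x)e^{\gamma\phi_x-\gamma^2g_x/2}.
\]

\begin{theorem}[Transfer principle]\label{T:transfer}
Let $\theta\ge0$ and $p>1$. Let $\mathcal U\subset\C$ be bounded, open and star-shaped about $0$, and let $\Delta\subset\mathcal U$ be compact. There is $C=C(\theta,p,\Delta,\mathcal U)$ such that for every network, every $f$ and every $a\in\Delta$,
\[
\|\Wc_a(f)\|_{L^p}\le C\sup_{\gamma^2/2\in\mathcal U}\Big(\|\Gc_\gamma(f)\|_{L^p}+\one_{\theta=0}\|\Gc_\gamma(f\Gs(o,\cdot))\|_{L^p}\Big).
\]
\end{theorem}

\noindent\textbf{Consequences.}
Let $f$ be as in Theorem~\ref{T:boundary}.
\begin{itemize}
\item By Cauchy's formula, for all $\gamma\in(-2,2)$ and $k\ge0$, $\partial_\gamma^k\M^N_{\gamma^2/2}(f)$ converges in $L^1$ to $\partial_\gamma^k\M_{\gamma^2/2}(f)$. Almost surely on the event of Theorem~\ref{T:boundary}, and simultaneously for all $\gamma\in(-2,2)$, the Taylor series at $\gamma$ has radius of convergence
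\[
\mathrm{dist}(\gamma,\partial\eye)=\sqrt2-|\gamma|/\sqrt2.
\]
\item The measures $\M_a$ for $a$ in an arbitrarily small interval determine the chaos for every thickness in $(0,2)$.
\item By Proposition~\ref{P:moments} below, $\E\sup_{a\in\Delta}|\M_a(h)|\le C\|h\|_\infty$ for $h$ supported in a given compact set. Expanding in Fourier series, we see that $a\mapsto\M_a$ is holomorphic with values in $H^{-s}_{\rm loc}(D)$ for $s>2$. Outside a single null set, the thick point measures are therefore defined for all $a\in(0,2)$ and depend analytically on $a$.
\end{itemize}

\subsection{Context}\label{SS:context}

The convergence and holomorphy of GMC in $\eye$ are proved in \cite{JSW,Lac}, following work on branching random walks and cascades \cite{Big,BJM}. Junnila \cite{Jun} obtained analyticity near the real axis for some non-Gaussian fields that are sums of independent terms. Brownian local times have no such decomposition.

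Jego \cite{Jeg26} gave another proof of the Gaussian result by expanding the chaos about each real $\gamma$. In Remark~1.3 of that article he asks whether the chaos of the loop soup can also be expanded about every $\gamma\in(0,2)$, and names this problem as a main motivation for his approach. Two cases were understood. The expansion about $\gamma=0$ is \cite[Theorem~9.2]{JLQ}; its coefficients are the renormalised powers of the local time, studied in \cite{Dyn,LJ}. For $\theta=1/2$, the chaos is the hyperbolic cosine of a free field \cite[Theorem~1.5]{ABJL}, so its holomorphy follows from the Gaussian theory. Theorem~\ref{T:main} settles the question for all intensities and for a single path. We know of no earlier version of Theorem~\ref{T:boundary}, even for $\theta=1/2$.

Isomorphism theorems were used in \cite{Jeg20b} to count the thick points of random walks at the level of exponents. As pointed out in \cite{Jeg23}, a direct comparison with the free field is too rough to capture the limiting measure. Theorem~\ref{T:transfer} shows that the comparison loses only a constant once the parameter is allowed to be complex.

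\subsection{Strategy}\label{SS:strategy}

\noindent\textbf{Undoing the isomorphism.}
An isomorphism theorem says that $\ell+\ell'$ is a squared Gaussian field, for a suitable independent field $\ell'$. The difficulty is to remove $\ell'$. Averaging over $\ell'$ contracts $L^p$ norms, and it acts on Bessel functions as an integration in the parameter $a$. For example, if $\ell'$ is an exponential variable with mean $g$, then
\[
e^{-ag}\Phi_0(a,\ell)=\partial_a\,\E\big[e^{-ag}\Phi_1(a,\ell+\ell')\big].
\]
So the chaos of $\ell$ is a derivative of an averaged GMC, and Cauchy's formula controls this derivative. This gives Theorem~\ref{T:transfer}. We combine it with a Gaussian estimate, proved by the martingale method of Biggins \cite{Big}. Vitali's theorem and the known scaling limit of thick points \cite{Jeg23,ABJL} then give Theorem~\ref{T:main}.

\medskip\noindent\textbf{The natural boundary.}
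We resample $\omega$ in many small disjoint discs. This changes the chaos by a sum of independent symmetric holomorphic functions. As in the classical theory of random Taylor series \cite{Kah}, if the sum continues across the boundary then so does each term, and the terms are small there. We select a disc of a prescribed thickness for which the corresponding term has its typical size at one real value of $\gamma$. Hopf's lemma propagates this lower bound up to $\partial\eye$, where it contradicts the maximum principle.

\subsection{Organisation}
Section~\ref{S:setup} fixes conventions and lists the results we quote about the real chaos. Section~\ref{S:prelim} collects preliminary lemmas. Theorems~\ref{T:transfer}, \ref{T:main} and~\ref{T:boundary} are proved in Sections~\ref{S:transfer}, \ref{S:main} and~\ref{S:boundary} respectively.

\section{Setup}\label{S:setup}

Brownian paths have generator $\frac1{2\pi}\nabla^2$, so that their Green function is $G$. When $\theta=0$, $\mu$ is the occupation measure of $\omega$. The set $D_N$ is the lattice approximation of $D$ used in \cite{Jeg23} if $\theta=0$ and in \cite{ABJL} if $\theta>0$. The walk jumps to each neighbour at rate $N^2/(2\pi)$ and is killed on leaving $D_N$. The local time $\ell_x$ is $N^2$ times the time spent at $x$; in the loop soup we include the loops that never jump. Let $G_N$ be the Green function for this normalisation and $g_x=G_N(x,x)$. We put $\ms_N(x)=1$ if $\theta>0$ and $\ms_N(x)=G_N(o,x)$ if $\theta=0$.

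We use the standard estimates \cite{LL}: uniformly for $x,y$ in a compact subset of $D$,
\begin{equation}\label{E:green}
g_x=\log(c_0N\,\CR(x))+o(1),\qquad G_N(x,y)=-\log(|x-y|\vee N^{-1})+O(1).
\end{equation}
The upper bound on $G_N$ holds on all of $D_N$, and $G_N\to G$ off the diagonal. The Green function of a lattice disc of radius $\rho$, evaluated at its centre, is $\log(1+N\rho)+O(1)$.

The distance between two paths is the infimum of $\sup_u(|\tau(u)-u|+|\wp(u)-\wp'(\tau(u))|)$ over increasing time changes $\tau$, and also over the choice of roots for loops. Convergence of loop soups means convergence of their macroscopic loops. Constants $c,C>0$ may change from line to line.

We rely on the following facts, where $a,b\in(0,2)$.

\medskip\noindent\textbf{(F1) Thick points.}
Let $\lambda(b)=b^{\theta-1}/\Gamma(\theta)$ if $\theta>0$ and $\lambda(b)=1$ if $\theta=0$. For $f\in C_c(D)$,
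\[
T^N_b(f):=(\log N)^{1-\theta}N^{b-2}\sum_xf(x)\one_{\ell_x\ge b\log^2N}\ \longrightarrow\ c_0^b\lambda(b)\M_b(f)
\]
in law. For $\theta=0$ this is \cite[Theorem~1.1]{Jeg23}. For $\theta>0$ it is \cite[Theorem~1.12]{ABJL}, and the convergence holds jointly with $\omega_N\to\omega$. (The measure of \cite{ABJL} is $2^{-\theta}\lambda(b)\M_b$.)

\medskip\noindent\textbf{(F2) Locality.}
Let $O\subset D$ be open. The restriction of $\M_a$ to $O$ is a measurable function of $\mu|_O$ if $\theta=0$, and of the loops that meet $O$ if $\theta>0$. This is read off the constructions. In the first case $\M_a$ is a limit in probability of functionals of the local times of small circles \cite{Jeg20a}. In the second it is a function of $\omega$, obtained as a limit of sums of measures each of which depends on finitely many loops and is carried by their intersection \cite[Theorem~1.1]{ABJL}.

\medskip\noindent\textbf{(F3) Typical points.}
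If $\theta>0$, then almost surely $\M_a$-almost every point lies on infinitely many loops \cite[Theorem~1.8]{ABJL}. If $\theta=0$, then for measurable $F\ge0$,
\[
\E\int F(x,\omega)\M_a(\d x)=\int\CR(x)^aG(o,x)\,\E[F(x,\omega^{x,a})]\,\d x .
\]
Here $\omega^{x,a}$ is the concatenation of three independent pieces: a Brownian path from $o$ conditioned to reach $x$; the loops of a Poisson process with intensity $\one_{[0,a]}\d u\otimes\nu_x$, in the order given by $u$; and a Brownian motion from $x$ stopped on $\partial D$. The measure $\nu_x=\int_0^\infty p^D_u(x,x)\P^{x,x}_u\,\d u$ is the measure on Brownian loops in $D$ rooted at $x$. This is \cite[Proposition~5.1]{AHS}, integrated over the exit point; see also \cite{Jeg23}. For domains $x\in O'\subset O\subset D$, the $\nu_x$-mass of the loops that stay in $O$ but leave $O'$ is $(G_O-G_{O'})(x,x)$.

\section{Preliminaries}\label{S:prelim}

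\subsection{Local times on a network}

Write $\ell^\theta$ for the occupation field when we need to display $\theta$. For $\theta>0$, Le Jan \cite{LJ} showed that
\begin{equation}\label{E:LJ}
\E[e^{-\langle V,\ell^\theta\rangle}]=\det(I+\Gs V)^{-\theta},
\end{equation}
where the function $V$ is viewed as a diagonal matrix. Thus intensities add for independent soups, and $\ell^{m/2}$ has the law of $\frac12|\vec\phi|^2$, where $\vec\phi$ consists of $m$ independent copies of $\phi$. For $\theta=0$ we use Eisenbaum's isomorphism \cite{Eis}, \cite[Section~8.1]{MR}: if $\ell$ and $\phi$ are independent, then
\begin{equation}\label{E:Eis}
\E\big[F\big(\ell+\tfrac12(\phi+1)^2\big)\big]=\E\big[(1+\phi_o)F\big(\tfrac12(\phi+1)^2\big)\big]
\end{equation}
whenever both sides are integrable.

\begin{lemma}\label{L:killing}
Let $V\ge0$, $\Gs^V=(\Gs^{-1}+V)^{-1}$ and $g=\Gs^V(x,x)$. Let $k^V(x)=\E_x[e^{-\langle V,\ell\rangle}]$ for the chain started at $x$. On $\{u>0\}$,
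\[
\E[e^{-\langle V,\ell\rangle};\ell_x\in\d u]=
\begin{cases}
Z\,\Gamma(\theta)^{-1}g^{-\theta}u^{\theta-1}e^{-u/g}\,\d u,\quad Z=\E[e^{-\langle V,\ell\rangle}],&\theta>0,\\
Z\,g^{-2}e^{-u/g}\,\d u,\quad Z=\Gs^V(o,x)k^V(x),&\theta=0.
\end{cases}
\]
In both cases $\E[e^{-\langle V,\ell\rangle}\Phi_\theta(a,\ell_x)]=Ze^{ag}$.
\end{lemma}

\begin{proof}
For $\theta>0$, \eqref{E:LJ} shows that tilting by $e^{-\langle V,\ell\rangle}$ replaces $\Gs$ by $\Gs^V$, and that the marginals are gamma variables. For $\theta=0$, kill the chain at the additional rate $V$. It hits $x$ with probability $\Gs^V(o,x)/g$, and then its local time at $x$ is exponential with mean $g$. Independently of this local time, its death is not caused by $V$ with probability $k^V(x)$. The last claim follows by integrating \eqref{E:Phi} term by term.
\end{proof}

\subsection{Laguerre polynomials}

Following \cite{LJ}, define the renormalised powers $\Lambda^\theta_k$, for $\theta\ge0$, by
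\[
\sum_{k\ge0}v^k\Lambda_k^\theta(\ell,g)=(1+gv)^{-\theta}\exp\Big(\frac{v\ell}{1+gv}\Big)
=\sum_{i,j\ge0}\frac{(\theta+j)_i}{i!\,j!}(-g)^i\ell^jv^{i+j}.
\]
Since $(\theta)_j(\theta+j)_i=(\theta)_{i+j}$, we obtain the classical identities
\begin{equation}\label{E:laguerre}
e^{-ag}\Phi_\theta(a,\ell)=\sum_{k\ge0}\frac{a^k}{(\theta)_k}\Lambda^\theta_k(\ell,g)\quad(\theta>0),\qquad
e^{-ag}\Phi_0(a,\ell)=\partial_a\sum_{k\ge0}\frac{a^k}{k!}\Lambda^0_k(\ell,g).
\end{equation}
The generating function is multiplicative when the pairs $(\theta,\ell)$ are added. If $\ell'$ is a gamma variable with shape $\theta'-\theta$ and scale $g$, and $X$ is a centred Gaussian variable with variance $g$, evaluating their Laplace transforms at $v/(1+gv)$ gives
\begin{equation}\label{E:average}
\E[\Lambda^{\theta'}_k(\ell+\ell',g)]=\Lambda^\theta_k(\ell,g),\qquad
\sum_kv^k\E\big[\Lambda_k^{1/2}\big(\ell+\tfrac12(X+1)^2,g\big)\big]=e^{v/2}\sum_kv^k\Lambda^0_k(\ell,g).
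\end{equation}
Finally, if $\sigma$ is uniform on the unit sphere of $\mathbb R^m$, then $\E\langle\sigma,y\rangle^{2k}=|y|^{2k}(1/2)_k/(m/2)_k$, whence
\begin{equation}\label{E:sphere}
\Phi_{m/2}\big(\gamma^2/2,|y|^2/2\big)=\E[e^{\gamma\langle\sigma,y\rangle}].
\end{equation}
For $m=1$ this is $\cosh(\gamma y)$.

\subsection{Ellipses and a concentration bound}

For $p\in(1,2]$, let
\[
\kappa_p(\gamma)=\tfrac p2\big((p-1)\alpha^2+\beta^2\big),\qquad
\Ec_p=\{\kappa_p<2(p-1)\}=\{\beta^2<(p-1)(4/p-\alpha^2)\}.
\]
For a centred Gaussian variable $X$ and $\wick{e^{\gamma X}}=e^{\gamma X-\gamma^2\E[X^2]/2}$, we have $\E|\wick{e^{\gamma X}}|^p=e^{\kappa_p(\gamma)\E[X^2]}$. For $|\alpha|<2$, the quantity $(p-1)(4/p-\alpha^2)$ is largest at $p=2\wedge(2/|\alpha|)$. This shows that
\begin{equation}\label{E:union}
\eye=\bigcup_{p\in(1,2]}\Ec_p.
\end{equation}

The next lemma is a Hilbert space form of the Kolmogorov--Rogozin inequality, which we prove by Esseen's method \cite{Ess}.

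\begin{lemma}\label{L:LO}
Let $Y_1,\dots,Y_m$ be independent symmetric random sequences of complex numbers, and let $\|\cdot\|\in[0,\infty]$ be the $\ell^2$ norm. For a universal constant $C$,
\[
\P\Big(\Big\|\sum_iY_i\Big\|\le1\Big)^2\sum_i\E[\|Y_i\|^2\wedge1]\le C.
\]
\end{lemma}

\begin{proof}
By truncation and monotone convergence we may work in a Euclidean space. Condition on the $Y_i$ up to their signs, and let $m_i=\|Y_i\|^2\wedge1$ and $\Sigma=\sum m_i$. With $\xi$ a standard Gaussian vector and $S=\sum Y_i$, H\"older's inequality gives
\[
e^{-1/2}\P(\|S\|\le1)\le\E[e^{-\|S\|^2/2}]=\E\prod_i\cos\langle\xi,Y_i\rangle
\le\prod_{i:m_i>0}\E\big[|\cos\langle\xi,Y_i\rangle|^{\Sigma/m_i}\big]^{m_i/\Sigma}\le\frac C{\sqrt\Sigma}.
\]
In the last step we used that $|\cos y|\le e^{-\mathrm{dist}(y,\pi\Z)^2/2}$ and that $\langle\xi,Y_i\rangle$ modulo $\pi$ has density at most $C/\sqrt{m_i}$. We now remove the conditioning. As $\mathrm{Var}\,\Sigma\le\E\Sigma$, we have $\P(\Sigma\le\E\Sigma/2)\le4/\E\Sigma$, and the lemma follows.
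\end{proof}

\section{Proof of Theorem~\ref{T:transfer}}\label{S:transfer}

Let $c_k=\sum_xf(x)\Lambda_k^\theta(\ell_x,g_x)$, and let $\mathsf S$ be the supremum appearing in the theorem. The series in \eqref{E:laguerre} are dominated by $e^{|a|g}\Phi_\theta(|a|,\ell)$, which justifies taking expectations term by term below.

\medskip\noindent\textbf{Case 1: $\theta>0$.}
Let $m=\lceil2\theta\rceil$ and $\theta'=m/2\in[\theta,\theta+1)$. Let $\ell'$ be the occupation field of an independent soup with intensity $\theta'-\theta$. By \eqref{E:laguerre} and \eqref{E:average},
\[
H(a):=\E\Big[\sum_xf(x)e^{-ag_x}\Phi_{\theta'}(a,\ell_x+\ell'_x)\,\Big|\,\ell\Big]=\sum_{k\ge0}\frac{a^kc_k}{(\theta')_k}.
\]
The field $\ell+\ell'$ has the law of $\frac12|\vec\phi|^2$, and $\langle\sigma,\vec\phi\rangle$ has the law of $\phi$ for each unit vector $\sigma$. So \eqref{E:sphere} and Jensen's inequality give $\|H(\gamma^2/2)\|_{L^p}\le\|\Gc_\gamma(f)\|_{L^p}$.

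Let $\zeta$ have the beta law with parameters $(\theta',\theta+1-\theta')$, so that $\E_\zeta[\zeta^k]=(\theta')_k/(\theta+1)_k$. Since $(\theta+1)_k=(1+k/\theta)(\theta)_k$, comparing coefficients with \eqref{E:laguerre} yields
\begin{equation}\label{E:inversion1}
\Wc_a(f)=\Big(1+\frac a\theta\partial_a\Big)\E_\zeta[H(\zeta a)].
\end{equation}
As $\mathcal U$ is star-shaped, $\|\E_\zeta[H(\zeta a)]\|_{L^p}\le\mathsf S$ for all $a\in\mathcal U$. Cauchy's formula for the derivative concludes this case.

\medskip\noindent\textbf{Case 2: $\theta=0$.}
Define $\tilde c_k$ by $\sum\tilde c_kv^k=e^{v/2}\sum c_kv^k$. By \eqref{E:laguerre} and \eqref{E:average},
\[
H(a):=\E\Big[\sum_xf(x)e^{-ag_x}\Phi_{1/2}\big(a,\ell_x+\tfrac12(\phi_x+1)^2\big)\,\Big|\,\ell\Big]=\sum_{k\ge0}\frac{a^k\tilde c_k}{(1/2)_k}.
\]
For $a=\gamma^2/2$, let $X=\frac12(e^\gamma\Gc_\gamma(f)+e^{-\gamma}\Gc_{-\gamma}(f))$. The derivative of $X$, as a function of $\phi$, in the direction $\Gs(o,\cdot)$ is
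\[
\dot X=\tfrac\gamma2\big(e^\gamma\Gc_\gamma(f\Gs(o,\cdot))-e^{-\gamma}\Gc_{-\gamma}(f\Gs(o,\cdot))\big).
\]
By Jensen's inequality, \eqref{E:Eis}, \eqref{E:sphere} and Gaussian integration by parts, for $a\in\mathcal U$,
\[
\E|H(a)|^p\le\E[(1+\phi_o)|X|^p]\le\E|X|^p+p\,\E[|X|^{p-1}|\dot X|]\le C\,\mathsf S^p.
\]
Let $\zeta$ have the beta law with parameters $(1/2,1/2)$. Then $\tilde H(a):=\E_\zeta[H(\zeta a)]=\sum a^k\tilde c_k/k!$. Introduce the entire function $J(z)=\sum_{i\ge1}\frac{(-1/2)^iz^{i-1}}{i!\,(i-1)!}$. We have $\sum c_kv^k=e^{-v/2}\sum\tilde c_kv^k$ and $\int_0^a\frac{b^j}{j!}\frac{(a-b)^{i-1}}{(i-1)!}\d b=\frac{a^{i+j}}{(i+j)!}$. Together with \eqref{E:laguerre}, this gives
\begin{equation}\label{E:inversion2}
\Wc_a(f)=\partial_a\Big(\tilde H(a)+\int_0^a\tilde H(b)J(a-b)\,\d b\Big).
\end{equation}
Integrating along the segment $[0,a]$, we see that the bracket has $L^p$ norm at most $C\mathsf S$ on $\mathcal U$. We conclude again by Cauchy's formula.\qed

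\section{Proof of Theorem~\ref{T:main}}\label{S:main}

We fix a coupling in which $\omega_N\to\omega$ in probability. The theorem follows from three propositions, which are proved in Sections~\ref{SS:moments}, \ref{SS:averages} and~\ref{SS:continuity}.

\begin{proposition}[Moments]\label{P:moments}
Let $p\in(1,2]$ and $\eps>0$, and let $K\subset D$ and $\Delta\subset\Ec_p$ be compact. There is $C$ such that for all large $N$, all $r\in[1/N,1]$ and all $f$ supported in the intersection of $K$ with a disc of radius $r$,
\begin{equation}\label{E:moments}
\E\Big[\sup_{\gamma\in\Delta}|\M^N_{\gamma^2/2}(f)|^p\Big]\le C\|f\|_\infty^p\,r^{2p-\max_\Delta\kappa_p-\eps}.
\end{equation}
\end{proposition}

\begin{proposition}[Averages in the thickness]\label{P:averages}
For nonnegative $f\in C_c(D)$ and $\chi\in C_c((0,2))$,
\[
\int\chi(a)\M_a^N(f)\,\d a\longrightarrow\int\chi(a)\M_a(f)\,\d a\quad\text{in }L^1.
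\]
\end{proposition}

Let $\mathfrak F$ be the class of functionals $F(\omega)=\exp(-\sum_{\wp\in\omega}\psi(\wp))$, where $\psi\ge0$ is bounded, Lipschitz and vanishes on paths of small enough diameter. For $\theta=0$ the sum has one term. This class is stable under products and generates $\sigma(\omega)$.

\begin{proposition}[Weak continuity]\label{P:continuity}
For nonnegative $f\in C_c(D)$ and $F\in\mathfrak F$, the map $a\mapsto\E[F(\omega)\M_a(f)]$ is continuous on $(0,2)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:main}, assuming Propositions~\ref{P:moments}, \ref{P:averages} and~\ref{P:continuity}]
First let $f\ge0$ be continuous. By Proposition~\ref{P:moments} and \eqref{E:union}, the $L^1$-valued holomorphic functions $a\mapsto\M_a^N(f)$ are locally uniformly bounded on $\Tc$, hence equicontinuous. Applying Proposition~\ref{P:averages} to functions $\chi$ with small support, we see that $(\M^N_a(f))_N$ is Cauchy in $L^1$ for each $a\in(0,2)$, and that its limit is $\sigma(\omega)$-measurable. By Vitali's theorem the sequence converges in $L^1$ locally uniformly on $\Tc$. Cauchy's formula allows us to move the supremum over $a$ inside the expectation. The limit $M_a$ therefore has a version which is holomorphic on $\Tc$.

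For $F\in\mathfrak F$, the functions $a\mapsto\E[FM_a]$ and $a\mapsto\E[F\M_a(f)]$ are continuous on $(0,2)$ and have the same integral against every $\chi$. They are thus equal, and $M_a=\M_a(f)$ almost surely for each $a\in(0,2)$. By linearity, the theorem holds for all $f\in C_c(D)$, and \eqref{E:moments} passes to the limit.

If $f$ is only bounded and measurable, choose continuous functions $f_j\to f$ almost everywhere, with $\|f_j\|_\infty\le\|f\|_\infty$ and supports in a small neighbourhood of that of $f$. Then $\M_a(f_j)\to\M_a(f)$ in $L^1$ for real $a$, and we apply Vitali's theorem once more.
\end{proof}

This proof also shows that \eqref{E:moments} holds for $\M$ in place of $\M^N$, for all $r\in(0,1]$ and all bounded measurable $f$. Moreover, by \eqref{E:main}, $\M_0$ is Lebesgue measure if $\theta>0$, and $\M_0=\mu$ if $\theta=0$.

\subsection{Moments}\label{SS:moments}

We start with the Gaussian estimate. Here $\phi$ is the free field on $D_N$, with covariance $G_N$.

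\begin{lemma}\label{L:gaussian}
Let $p\in(1,2]$ and $0\le\kappa<2(p-1)$. For $N$, $r$ and $f$ as in Proposition~\ref{P:moments} and all $\gamma$ with $\kappa_p(\gamma)\le\kappa$,
\[
\|N^{-2}\Gc_\gamma(f)\|_{L^p}\le C\|f\|_\infty\,r^{2-\kappa/p}.
\]
\end{lemma}

\begin{proof}
Assume that $\|f\|_\infty\le1$. Let $\rho_j=2^j/N$ and let $J$ be such that $\rho_J\in[r,2r)$. Let $\Gamma_j$ be the set of lattice points having a coordinate in $\rho_j\Z$. Let $\Fc_j=\sigma(\phi_y:y\in\Gamma_j)$, $\phi^j=\E[\phi|\Fc_j]$ and
\[
X_j=\E[N^{-2}\Gc_\gamma(f)|\Fc_j]=N^{-2}\sum_xf(x)\wick{e^{\gamma\phi^j_x}}.
\]
We want to bound $X_0$. For $x\in K$ and $j\le J$, the Markov property of $\phi$ gives
\[
\E[(\phi^j_x)^2]=g_x-G_{D_N\setminus\Gamma_j}(x,x)\le-\log\big(N^{-1}+\mathrm{dist}(x,\Gamma_j)\big)+C.
\]
Note that $\kappa/p<1$. Hence, for every square $S$ of the grid $\Gamma_j$ and $j'\in\{j-1,j\}$,
\begin{equation}\label{E:cell}
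N^{-2}\sum_{x\in S\cap K}\|\wick{e^{\gamma\phi^{j'}_x}}\|_{L^p}
\le CN^{-2}\sum_{x\in S}\big(N^{-1}+\mathrm{dist}(x,\Gamma_{j'})\big)^{-\kappa/p}\le C\rho_j^{2-\kappa/p}.
\end{equation}
In particular $\|X_J\|_{L^p}\le Cr^{2-\kappa/p}$. The increment $X_{j-1}-X_j$ is a sum of contributions from at most $C(r/\rho_j)^2$ squares of $\Gamma_j$. Given $\Fc_j$, these contributions are independent and centred. The inequality of von Bahr and Esseen \cite{vBE} states that $\E|\sum\xi_i|^p\le2\sum\E|\xi_i|^p$ for independent centred real variables. Applying it to real and imaginary parts and using \eqref{E:cell}, we get
\[
\E|X_{j-1}-X_j|^p\le C(r/\rho_j)^2\rho_j^{2p-\kappa}=Cr^{2p-\kappa}(\rho_j/r)^{2(p-1)-\kappa}.
\]
The last exponent is positive, so we can sum the $L^p$ norms over $1\le j\le J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:moments}]
Choose $\kappa<2(p-1)$ with $\max_\Delta\kappa_p<\kappa<\max_\Delta\kappa_p+\eps/2$. Let $\Delta'$ be a compact neighbourhood of $\Delta$ inside $\{\kappa_p<\kappa\}$. The set $\mathcal U=\{\gamma^2/2:\kappa_p(\gamma)<\kappa\}$ is bounded, open and star-shaped. We have
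\[
\M^N_a(f)=N^{-2}\Wc_a(f_a),\qquad f_a(x)=f(x)e^{a(g_x-\log(c_0N))},
\]
and $\|f_a\|_\infty\le C\|f\|_\infty$ by \eqref{E:green}. Also by \eqref{E:green}, we can write $f_aG_N(o,\cdot)=\sum_{0\le j\le\log_2N}f_{a,j}$, where $\|f_{a,j}\|_\infty\le C\|f\|_\infty$ and $f_{a,j}$ is supported in the intersection of $K$ with a disc of radius $r\wedge2^{-j}$. Theorem~\ref{T:transfer}, applied to $f_a$ for each fixed $a$, and Lemma~\ref{L:gaussian} give
\[
\sup_{\gamma\in\Delta'}\|\M^N_{\gamma^2/2}(f)\|_{L^p}\le C\|f\|_\infty\sum_{j\ge0}(r\wedge2^{-j})^{2-\kappa/p}\le C\|f\|_\infty\,r^{2-\kappa/p}\log(2/r).
\]
By subharmonicity, the supremum of $|\M^N_{\gamma^2/2}(f)|^p$ over $\Delta$ is at most a constant times its integral over $\Delta'$. This proves \eqref{E:moments}.
\end{proof}

\subsection{Averages in the thickness}\label{SS:averages}

In the rest of this section $n=\log N$. By Lemma~\ref{L:killing} with $V=0$ and \eqref{E:green},
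\begin{equation}\label{E:density}
\P(\ell_x/n^2\in\d b)\sim n\,\P(\ell_x\ge bn^2)\,\d b\sim\ms_N(x)\,n^\theta\lambda(b)(c_0\CR(x))^bN^{-b}\,\d b,
\end{equation}
uniformly for $x$ and $b$ in compact subsets of $D$ and $(0,\infty)$.

\begin{lemma}\label{L:joint}
For nonnegative $f\in C_c(D)$ and $b\in(0,2)$, $T^N_b(f)\to c_0^b\lambda(b)\M_b(f)$ in $L^1$.
\end{lemma}

\begin{proof}
The expectations converge by \eqref{E:density}, so (F1) implies that the sequence is uniformly integrable. As the limit is a function of $\omega$, it is enough to show that the convergence in law holds jointly with $\omega_N\to\omega$. For $\theta>0$ this is part of (F1).

Let $\theta=0$ and let $(\omega,X)$ be a subsequential limit of $(\omega_N,T_b^N(f))$. For nonnegative $V\in C_c(D)$, let $G^V$ be the Green function of Brownian motion killed at the additional rate $V$. Set
\[
k^V(x)=\E_x[e^{-\mu(V)}],\qquad d^V(x)=\int G(x,y)V(y)G^V(y,x)\,\d y=\nu_x\big(1-e^{-\mu(V)}\big).
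\]
Apply Lemma~\ref{L:killing} with the potential $N^{-2}V$. The discrete versions of $G^V$ and $k^V$ converge by the invariance principle, and $g_x-G_N^V(x,x)\to d^V(x)$ by the resolvent identity. Therefore
\[
\E[e^{-\mu(V)}X]=c_0^b\int f(x)\CR(x)^b\,G^V(o,x)\,e^{-bd^V(x)}\,k^V(x)\,\d x.
\]
The last three factors are the contributions of the three pieces in (F3), so this equals $c_0^b\E[e^{-\mu(V)}\M_b(f)]$. By (F2), it follows that $\E[X|\mu]=c_0^b\M_b(f)$. By (F1), $X$ has the same law as this conditional expectation. The equality case in Jensen's inequality then forces $X=c_0^b\M_b(f)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:averages}]
Let $\tilde\chi(b)=\chi(b)c_0^{-b}/\lambda(b)$. By Lemma~\ref{L:joint} and dominated convergence, $\int\tilde\chi(b)T^N_b(f)\d b\to\int\chi(b)\M_b(f)\d b$ in $L^1$. Moreover
\[
\int\chi(a)\M^N_a(f)\,\d a-\int\tilde\chi(b)T_b^N(f)\,\d b=N^{-2}\sum_xf(x)(A_N-B_N)(\ell_x),
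\]
where
\[
A_N(\ell)=\int\chi(a)(c_0N)^{-a}\Phi_\theta(a,\ell)\,\d a,\qquad B_N(\ell)=n^{1-\theta}\int_0^{\ell/n^2}\tilde\chi(b)N^b\,\d b.
\]
It suffices to prove that $\E|A_N-B_N|(\ell_x)=o(\ms_N(x))$, uniformly on the support of $f$.

Let $I\subset(0,\infty)$ be a compact interval containing the support of $\chi$. In terms of modified Bessel functions,
\[
\Phi_\theta(a,\ell)=\Gamma(\theta)(a\ell)^{\frac{1-\theta}2}I_{\theta-1}(2\sqrt{a\ell}),\qquad\Phi_0(a,\ell)=\sqrt{\ell/a}\,I_1(2\sqrt{a\ell}).
\]
Recall that $I_\nu(z)\sim e^z/\sqrt{2\pi z}$ as $z\to\infty$, and note that $N^{-a}e^{2n\sqrt{ab}}=N^be^{-n(\sqrt a-\sqrt b)^2}$. Laplace's method gives, uniformly for $b\in I$,
\[
A_N(bn^2)=n^{-\theta}N^b(\tilde\chi(b)+o(1)),\qquad B_N(bn^2)=n^{-\theta}N^b(\tilde\chi(b)+o(1)).
\]
By \eqref{E:density}, the event $\{\ell_x/n^2\in I\}$ contributes $o(\ms_N(x))$ to $\E|A_N-B_N|(\ell_x)$. It also contributes $\ms_N(x)(\int\chi(b)\CR(x)^b\d b+o(1))$ to each of $\E A_N(\ell_x)$ and $\E B_N(\ell_x)$. By Lemma~\ref{L:killing} and \eqref{E:density}, the full expectations have this same asymptotic value. Since $A_N,B_N\ge0$, the complementary event contributes $o(\ms_N(x))$.
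\end{proof}

\subsection{Weak continuity}\label{SS:continuity}

\begin{proof}[Proof of Proposition~\ref{P:continuity}]
By Lemma~\ref{L:joint}, $c_0^b\lambda(b)\E[F(\omega)\M_b(f)]=\lim_N\E[F(\omega_N)T_b^N(f)]$. Given $\{\ell_x\ge bn^2\}$, $\ell_x/n^2$ tends to $b$ in probability. In view of \eqref{E:density}, it is enough to show that
\[
u\in(0,3)\mapsto\E[F(\omega_N)\,|\,\ell_x=un^2]
\]
has a modulus of continuity which does not depend on large $N$ or on $x$ in the support of $f$.

Consider the Poisson process of the excursions of the walk from $x$ that return to $x$. Let $\xi_l$ be the loop obtained by running it up to local time $l$. Condition on $\ell_x=l$. If $\theta=0$, the walk consists of a path to $x$, then $\xi_l$, then a final excursion; these are independent, and the laws of the first and last do not depend on $l$. If $\theta>0$, the loops through $x$ are $\xi^{(i)}_{p_il}$, where the $\xi^{(i)}$ are independent copies of $\xi$ and $(p_i)$ is an independent Poisson--Dirichlet partition with parameter $\theta$; the other loops are independent of these and of $l$ \cite{LJ}. This couples all values of $l$.

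Per unit of local time, the excursions that leave $B(x,\eps)$ and return occur at rate $G_{B(x,\eps)\cap D_N}(x,x)^{-1}-g_x^{-1}\le C_\eps n^{-2}$. The expected duration per unit of local time is $N^{-2}\sum_yG_N(x,y)^2/g_x^2\le Cn^{-2}$. So when we pass from $u$ to $u'>u$, outside an event of probability $C_\eps(u'-u)$, the inserted pieces stay in $B(x,\eps)$ and have total duration at most $\eps$. Each path then moves by at most $C\eps$. The expected number of macroscopic paths through $x$ is bounded. Hence the conditional expectation changes by at most $C\eps+C_\eps(u'-u)$, as required.
\end{proof}

\section{Proof of Theorem~\ref{T:boundary}}\label{S:boundary}

Let $Z(\gamma)=\M_{\gamma^2/2}(f)$. Since $\eye$ is the preimage of $\Tc$, it is enough to prove the statement about $Z$. For a disc $U=B(\gamma_1,\rho_1)$ with $\gamma_1\in\eye$, and $Y$ holomorphic on $\eye$, put
\[
\|Y\|_U^2=\sum_{k\ge0}\rho_1^{2k}\,|Y^{(k)}(\gamma_1)/k!|^2\in[0,\infty].
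\]
If this is finite, then $Y$ extends to $\eye\cup U$, because $\eye\cap U$ is convex. In that case $|Y|\le C\|Y\|_U$ on each compact subset of $U$.

We argue by contradiction and assume that the theorem fails. By countability, there are a disc $U$ as above which meets $\partial\eye$, a number $R\ge1$ and a disc $O$ such that
\[
\Omega_0=\{\|Z\|_U\le R,\ \M_0(O)>0\}
\]
has positive probability, and such that $f$ does not vanish on the closure of the doubled disc $2O$. If $\theta=0$, we may also require that this closure avoids $o$. Changing the sign of $f$ if needed, we assume that $f>0$ there. As $Z$ is even, we may assume that $U$ contains a point $\gamma_0=\alpha_0+i\beta_0\in\partial\eye$ with $0<\alpha_0<2$.

On $\Omega_0$ the zeros of $a\mapsto\M_a(O)$ are isolated. By Fubini's theorem, the set $\mathsf D$ of those $t\in(0,2)$ for which $\M_{t^2/2}(O)>0$ almost surely on $\Omega_0$ is dense. For $t\in(0,2]$ we write $a=t^2/2$, $s=2-a$ and
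\begin{equation}\label{E:H}
h_t(\gamma)=-2+\mathrm{Re}\Big(t\gamma-\frac{\gamma^2}2\Big),\qquad
H_p(\gamma)=\frac{\kappa_p(\gamma)+a}p-2=h_t(\gamma)+\frac{(p\alpha-t)^2}{2p}.
\end{equation}
All the probabilistic input is contained in the next statement, which is proved in Sections~\ref{SS:fractional}--\ref{SS:selection}.

\begin{proposition}\label{P:selection}
Let $t\in\mathsf D$. Consider finitely many exponents $p_k\in(1,2]$ and closed discs $\Delta_k\subset\Ec_{p_k}$. For every small enough $\eta>0$, there are arbitrarily small $r>0$ and holomorphic functions $Y$ on $\eye$ such that
\[
|Y(t)|\ge\tfrac12r^{s+\eta},\qquad\sup_{\Delta_k}|Y|\le r^{-\max_{\Delta_k}H_{p_k}-2\eta}\ \text{ for all }k,\qquad\|Y\|_U\le r^{s/2-3\eta}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:boundary}, assuming Proposition~\ref{P:selection}]
We use the following fact \cite[Section~3.4]{Ran}. For a sequence of subharmonic functions that is locally uniformly bounded above, the upper semicontinuous regularisation $(\limsup)^*$ of its limit superior is subharmonic.

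\smallskip\noindent\textbf{Step 1: a subharmonic function.}
Let $t\in\mathsf D$. Enumerate all pairs $(p_k,\Delta_k)$ with rational parameters. Apply Proposition~\ref{P:selection} to the first $m$ pairs, with $\eta_m\to0$ and $r_m\to0$, and call the resulting function $Y_m$. Then $u_t=(\limsup_m\log|Y_m|/\log(1/r_m))^*$ is subharmonic on $\eye\cup U$ and satisfies
\begin{equation}\label{E:ut}
u_t(t)\ge-s=h_t(t),\qquad u_t\le H_p\text{ on }\Ec_p\text{ for all }p\in(1,2],\qquad u_t\le-s/2\text{ on }U.
\end{equation}

\smallskip\noindent\textbf{Step 2: identification of $u_t$.}
We claim that $v=u_t-h_t$ vanishes on the connected open set
\[
W_t=\{t/2<\alpha<t,\ \beta^2<(t-\alpha)(4/t-\alpha)\}.
\]
If $\gamma\in W_t$, then $\gamma\in\Ec_p$ for $p=t/\alpha$. So $v\le0$ on $W_t$, by \eqref{E:H} and \eqref{E:ut}. If $|\gamma-t|=\varrho$ is small, then $\gamma\in\Ec_{1+\varrho}$, and therefore $v(\gamma)\le C\varrho^2$.

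Suppose that the claim is false. Then $v<0$ on $W_t$ by the maximum principle. Since $4/t>t$, the set $W_t$ contains a disc $B$ with $t\in\partial B$. On the concentric closed disc of half the radius, $v\le-c$. Comparison with a logarithm in the remaining annulus gives $v\le-c\,\mathrm{dist}(\cdot,\partial B)$ on $B$. The mean of $v$ over the circle $|\gamma-t|=\varrho$ is thus at most $-c\varrho+C\varrho^2$, which is negative for small $\varrho$. This contradicts $v(t)\ge0$.

\smallskip\noindent\textbf{Step 3: conclusion.}
Let $t_*=2\wedge(2\alpha_0)$ and $s_*=2-t_*^2/2$. We have $\beta_0^2=2-\alpha_0^2$ if $\alpha_0\le1$, and $|\beta_0|=2-\alpha_0$ otherwise. In both cases a direct computation shows that
\[
\gamma_0\in\overline{W_{t_*}},\qquad h_{t_*}(\gamma_0)=-s_*/2.
\]
Take $t_m\in\mathsf D$ tending to $t_*$, and let $u=(\limsup_mu_{t_m})^*$. This function is subharmonic, equals $h_{t_*}$ on $W_{t_*}$, and is at most $-s_*/2$ on $U$. By upper semicontinuity $u(\gamma_0)\ge-s_*/2$, so $u$ is constant on $U$ by the maximum principle. But $h_{t_*}$ is not constant on the nonempty open set $U\cap W_{t_*}$. This is the desired contradiction.
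\end{proof}

\subsection{Moments of order less than one}\label{SS:fractional}

\begin{lemma}\label{L:fractional}
Let $a\in(0,2)$, $q\in(0,1)$ and $\eps>0$. For all discs $Q\subset2O$ of small enough radius $r$,
\[
\E[\M_a(Q)^q]\le Cr^{2q+q(1-q)a-\eps}.
\]
\end{lemma}

\begin{proof}
By \eqref{E:main} and Fatou's lemma, applied after doubling $Q$, it suffices to prove the bound for $\M^N_a(\one_Q)$ and large $N$. Let $L=\log(1/r)$, let $\nu$ be the uniform probability measure on $Q\cap D_N$, and let $X=\sum_y\nu(y)(\ell_y-\theta g_y)/L$. By \eqref{E:green}, $G_N\nu=L+O(1)$ on $Q$, and $\sum_{y,y'}\nu(y)\nu(y')G_N(y,y')^2\le CL^2$.

For each fixed $\tau<1$ we have $\E[e^{\tau X}]\le C$ when $r$ is small. If $\theta=0$, this is trivial for $\tau\le0$, and for $\tau>0$ Kac's moment formula gives the bound $(1-\tau\max_QG_N\nu/L)^{-1}$. If $\theta>0$, then by \eqref{E:LJ} the expectation equals $\prod_i((1-\tau z_i)e^{\tau z_i})^{-\theta}$, where the $z_i\ge0$ are the eigenvalues of $G_N\,\mathrm{diag}(\nu)/L$. They satisfy $\max z_i\le1+O(1/L)$ and $\sum z_i^2\le C$, which gives the bound.

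Let $\sigma>0$ and $V=\sigma\nu/L$. As quadratic forms, $\mathrm{diag}(\nu)\ge\nu\nu^{\mathsf T}$. The formula for the inverse of a rank one perturbation then gives, for $x\in Q$,
\[
G_N^V(x,x)\le g_x-\frac{(\sigma/L)\,G_N\nu(x)^2}{1+(\sigma/L)\langle\nu,G_N\nu\rangle}=g_x-\frac\sigma{1+\sigma}L+O(1).
\]
By Lemma~\ref{L:killing}, $\E[\M^N_a(\one_Q)e^{-\sigma X}]\le Cr^{2+a\sigma/(1+\sigma)}$. For $\sigma<(1-q)/q$, H\"older's inequality yields
\[
\E[\M^N_a(\one_Q)^q]\le\E[\M^N_a(\one_Q)e^{-\sigma X}]^q\,\E[e^{q\sigma X/(1-q)}]^{1-q}\le Cr^{2q+qa\sigma/(1+\sigma)}.
\]
We conclude by taking $\sigma$ close to $(1-q)/q$.
\end{proof}

\subsection{Resampling}\label{SS:resampling}

Fix $t\in\mathsf D$ and a small $\delta>0$. Let $r=2^{-n}$, where $n$ is now a large integer. We define a finite set of \emph{sites} at scale $r$. A site $i$ has a centre $z$ within distance $r$ of $O$, a disc $Q_i=B(z,r)\subset2O$, a deterministic set $\bs_i\subset Q_i$ and a part $e_i$ of $\omega$. We also write $e_i$ for the trace of this part.

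\smallskip\noindent\textbf{Loop soup.}
There is one site for each centre $z\in\frac r2\Z^2$. We take $\bs_i=\varnothing$, and $e_i$ is the finite collection of the loops that are contained in $Q_i$ and have diameter at least $r/8$.

\smallskip\noindent\textbf{Brownian motion.}
The sites are the pairs $i=(z,j)$ with $z\in r^{1+\delta}\Z^2$ and $1\le j\le n^3$. Let $\rho=r^{1+2\delta}$ and $\bs_i=\overline B(z,3\rho)$. Starting from $T_0=0$, let $S_k$ be the first hitting time of $\partial B(z,\rho)$ after $T_{k-1}$, and $T_k$ the first hitting time of $\partial B(z,2\rho)$ after $S_k$. Then $e_i$ is the path on $[T_j,S_{j+1}]$ if this piece exists and stays in $Q_i$. Otherwise $e_i=\varnothing$.

\smallskip
In both cases there are at most $r^{-2-3\delta}$ sites. We split them into at most $r^{-3\delta}$ \emph{classes}, within each of which the discs $\overline Q_i$ are disjoint. For a given class, let $\Fc$ be the $\sigma$-algebra generated by what remains of $\omega$ when the parts $e_i$ of this class are erased; for Brownian motion we keep their labels and endpoints. Given $\Fc$, the $e_i$ are independent. For the soup this is the Poisson property. For Brownian motion it is the strong Markov property, each nonempty $e_i$ being a Brownian motion in the annulus $Q_i\setminus\overline B(z,\rho)$ conditioned on its exit point.

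Replace the $e_i$ of the class by conditionally independent copies $e_i'$. This produces $\omega'$ such that $\omega$ and $\omega'$ are independent and identically distributed given $\Fc$. Let $\M'$ and $Z'$ be associated with $\omega'$, and set
\[
Y_i(\gamma)=(\M_{\gamma^2/2}-\M'_{\gamma^2/2})(f\one_{Q_i}),\qquad w_i=\M_a(f\one_{e_i\setminus\bs_i}),\qquad A_i=\{e'_i\subset\bs_i\}.
\]

\begin{lemma}\label{L:resampling}
\begin{enumerate}
\item Given $\Fc$, the functions $Y_i$ of a class are independent and symmetric, and their sum is $Z-Z'$.
\item We have $\P(A_i|\omega)\ge c$. Almost surely on $A_i$, $Y_i(t)\ge w_i-\M'_a(f\one_{\bs_i})$.
\item Almost surely on $\Omega_0$, the sum of the $w_i$ over all sites of all scales is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For real $\gamma$, (F2) shows that the chaos in $Q_i$ is a function of $\Fc$ and $e_i$, and that the chaos outside $\bigcup\overline Q_i$ is $\Fc$-measurable. The circles $\partial Q_i$ carry no mass. These properties extend to complex $\gamma$ by the identity theorem, and the claim follows.

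2. For the soup, $A_i$ is the event that a Poisson variable with fixed mean is zero. For Brownian motion and $e_i\ne\varnothing$, $\P(A_i|\omega)$ is at least the ratio of the Poisson kernels of $\{\rho<|\cdot-z|<3\rho\}$ and $\{\rho<|\cdot-z|\}$, evaluated at the endpoints of $e_i$. By scaling and compactness this ratio is bounded below.

On $A_i$, apply (F2) to a countable family of discs covering the open set $Q_i\setminus(e_i\cup\bs_i)$. It shows that $\M_a$ and $\M'_a$ agree on this set. Hence
\[
Y_i(t)\ge w_i-\M'_a(f\one_{\bs_i})-\M'_a(f\one_{e_i\setminus\bs_i}).
\]
Given $\Fc$, $e_i$ is independent of $\M'_a$ and almost surely avoids any fixed point outside $\bs_i$. The last term therefore vanishes, by Fubini's theorem.

3. Since $\M_a(O)>0$ on $\Omega_0$, it is enough to show that $\M_a$-almost every $x\in O$ belongs to $\bigcup_i(e_i\setminus\bs_i)$ for infinitely many $n$.

For the soup, $x$ lies on infinitely many loops by (F3), and their diameters tend to zero. A loop through $x$ with diameter in $[r/8,r/4)$ belongs to $e_i$ for the centre nearest to $x$.

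For Brownian motion, fix $x\in O$ and choose a centre $z$ with $r^{1+\delta}\le|x-z|\le3r^{1+\delta}$. Let $Q=B(z,r)$ and consider the loops at $x$ of the path $\omega^{x,a}$ in (F3). Say that a loop is of type~I if it stays in $Q$ and hits $\overline B(z,\rho)$, and of type~II if it leaves $Q$. Loops of type~II occur at rate $(G-G_Q)(x,x)\le Cn$. Loops of type~I occur at rate
\[
(G_Q-G_{Q\setminus\overline B(z,\rho)})(x,x)\ge\frac{\log(r/|x-z|)}{\log(r/\rho)}\min_{|y-z|=\rho}G_Q(y,x)\ge c\delta n.
\]
Cut $[0,a]$ into $n$ equal intervals. Independently, each of them contains two loops of type~I and no loop of type~II with probability at least $c(\delta)$. By the Borel--Cantelli lemma, for all large $n$ some interval has this property. The path then travels from $\overline B(z,\rho)$ to $x$ and back without leaving $Q$. Thus $x$ lies on a piece $[T_j,S_{j+1}]$ contained in $Q$, and $x\notin\overline B(z,3\rho)$. By (F3), the same holds for $\omega$ and $\M_a$-almost every $x\in O$.

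It remains to check that $j\le n^3$. After each time $T_k$, Brownian motion leaves $D$ before returning to $\partial B(z,\rho)$ with probability at least $c/n$. By a union bound, almost surely for all large $n$, no centre has more than $n^3$ pieces.
\end{proof}

\subsection{Selection of a site}\label{SS:selection}

\begin{proof}[Proof of Proposition~\ref{P:selection}]
Take $\eta$ small enough that $6\eta<s$ and $(1+\eta/4)a<2$, and let $\delta=\eta^2/100$. Choose $R'$ such that $\Omega_1=\Omega_0\cap\{\M_a(2O)\le R'\}$ has positive probability. By Lemma~\ref{L:resampling},
\begin{equation}\label{E:diverge}
\sum_n\sum_i\E[\one_{\Omega_1}\one_{A_i}w_i]=\infty,
\end{equation}
where $i$ ranges over the sites at scale $2^{-n}$. Call a site \emph{bad} if at least one of the following holds:
\begin{enumerate}
\item[(i)] $w_i\notin[r^{s+\eta},r^{s-\eta}]$;
\item[(ii)] $\M'_a(f\one_{\bs_i})>w_i/2$;
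\item[(iii)] $\sup_{\Delta_k}|Y_i|>r^{-\max_{\Delta_k}H_{p_k}-2\eta}$ for some $k$;
\item[(iv)] $\|Y_i\|_U^2>r^{s-6\eta}$.
\end{enumerate}
We will show that at each scale
\begin{equation}\label{E:bad}
\sum_i\E[\one_{\Omega_1}\one_{i\text{ bad}}\,w_i]\le Cr^\delta.
\end{equation}
This is summable in $n$. By \eqref{E:diverge}, there are then infinitely many scales at which, with positive probability, some site is not bad and satisfies $A_i$. By Lemma~\ref{L:resampling}, the corresponding realisation of $Y_i$ has the three required properties.

\smallskip\noindent\textbf{Condition (i).}
We have $w_i\le C\M_a(Q_i)$. For $p=1\pm\eta/4$, \eqref{E:moments} and Lemma~\ref{L:fractional} give $\E[w_i^p]\le Cr^{2p-p(p-1)a-\delta}$. We use the upper sign for large $w_i$ and the lower sign for small $w_i$. In both cases $w_i\le w_i^p\,r^{-(s\mp\eta)(p-1)}$, so the contribution to \eqref{E:bad} is at most
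\[
Cr^{-2-3\delta}\,r^{2p-p(p-1)a-\delta}\,r^{-(s\mp\eta)(p-1)}=Cr^{\eta^2/4-a\eta^2/16-4\delta}\le Cr^\delta.
\]

\smallskip\noindent\textbf{Condition (ii).}
This only concerns Brownian motion. The contribution is at most
\[
2\sum_i\E[\M'_a(f\one_{\bs_i})]\le Cn^3r^{-2-2\delta}\rho^2=Cn^3r^{2\delta}.
\]

For the last two conditions we may assume that (i) does not hold, so that $w_i\le r^{s-\eta}$.

\smallskip\noindent\textbf{Condition (iii).}
By \eqref{E:H}, $p_k\max_{\Delta_k}H_{p_k}=\max_{\Delta_k}\kappa_{p_k}+a-2p_k$. By \eqref{E:moments} and Markov's inequality, (iii) has probability at most $Cr^{a+2\eta-\delta}$. As $s+a=2$, the contribution is at most
\[
Cr^{-2-3\delta}\,r^{s-\eta}\,r^{a+2\eta-\delta}=Cr^{\eta-4\delta}.
\]

\smallskip\noindent\textbf{Condition (iv).}
Fix a class and let $\pi=\P(\|Z\|_U\le R\,|\,\Fc)$. On $\Omega_1$, the sum of the $w_i$ over the class is at most $R'\|f\|_\infty$. Moreover $\P(\Omega_1\cap\{\pi<r^\eta\})\le r^\eta$. So the event $\{\pi<r^\eta\}$ contributes at most $Cr^\eta$.

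Next, $\P(\|Z-Z'\|_U\le2R\,|\,\Fc)\ge\pi^2$. By the first part of Lemma~\ref{L:resampling}, we can apply Lemma~\ref{L:LO} conditionally on $\Fc$ to the functions $Y_i/(2R)$. This gives
\[
\sum_{i\text{ in the class}}\E[\|Y_i\|_U^2\wedge1\,|\,\Fc]\le C\pi^{-4}.
\]
On $\{\pi\ge r^\eta\}$, the expected number of sites of the class satisfying (iv) is therefore at most $Cr^{-4\eta}r^{-s+6\eta}$. They contribute at most $Cr^\eta$. Summing over the classes, the total contribution of (iv) is at most $Cr^{\eta-3\delta}$.

This proves \eqref{E:bad}, and completes the proofs of Proposition~\ref{P:selection} and Theorem~\ref{T:boundary}.
\end{proof}

\end{document}
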